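\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Dynamics of the Functional Phase Space Distribution Without Cutoffs:
A Well-Posed Transport Equation for $P(\phi)_2$ and Its Third Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a closed transport equation for the $Q$-distribution of an
interacting relativistic field and prove that it is well posed. The field is
the $P(\phi)_2$ model, of any even degree and at any coupling, with no
ultraviolet or volume cutoff. The $Q$-distribution is a probability measure
on $(\fp,\fq)$-functional phase space. Solutions exist for all times, are
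unique among $Q$-distributions with square-integrable local Wick powers, and
are stable within light cones. Existence rests on a second result: in every
degree, the spatially cut off Hamiltonian $H_0+V$ is self-adjoint on
$D(H_0)\cap D(V)$. Both results extend to each sector of a third quantized
Hamiltonian with a local two-body interaction, where they give an exact
collision term.
\end{abstract}

\section{Introduction}

Buot \cite{buot} proposed to treat the phase space distribution of a quantum
field theory (QFT) by the transport methods of condensed matter physics. His
third quantization gives a ballistic equation in $(\fp,\fq)$-functional phase
space, and a further equation with collisions is stated by analogy. These
equations are formal. The functional integrals are not constructed, the
interaction is not renormalized, and the existence and uniqueness of
solutions are not addressed. Formal equations for Wigner functionals go back
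at least to Ref.~\cite{mm}.

Drummond \cite{drummond} derived the evolution of the $Q$-function for a
class of quartic Hamiltonians that excludes the self-interacting real scalar
field. Tyagi and Friederich \cite{tf} obtained the equation to all orders,
for finitely many modes, in terms of the anti-Wick symbol of the Hamiltonian.
Their subsequent work \cite{ft} keeps the number of modes finite and points
to the continuum on a non-compact space as a further difficulty. Rigorous
infinite-dimensional phase space methods have been developed for mean-field
and semiclassical limits \cite{an,ajn}. In particular, Ammari and Nier prove
uniqueness for the limiting classical Liouville equation.

Here we treat the exact quantum equation, in the continuum and on the whole
line, for a scalar field in one space dimension. The operator dynamics of
this model is due to Glimm and Jaffe, Rosen and Segal
\cite{gj,rosen70,segal}. We prove that its $Q$-distribution obeys the closed
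equation (\ref{transport}) below, and that this equation has no other
admissible solution with the same initial value (Theorems \ref{unique} and
\ref{main}). The initial state may be the free vacuum, or a coherent state
with an arbitrary smooth profile. For uniqueness we assume nothing at spatial
infinity, and we do not assume that a competing solution is given, even
locally, by a density matrix in Fock space.

The existence proof needs the estimate
\begin{equation}
\|H_0\psi\|+\|V\psi\|\le M\,\|(H+b)\psi\|,\qquad H=H_0+V. \label{quad}
\end{equation}
For the quartic interaction this is due to Glimm and Jaffe \cite{gj}. In
higher degree the classical results give essential self-adjointness
\cite{rosen70,segal,shk}, together with Rosen's bounds by higher powers of
$H$ \cite{rosen71}. G\'erard and Panati \cite{gp} describe those bounds as a
substitute for knowing the domain of $H$. The identity
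$D(H)=D(H_0)\cap D(V)$ is listed among background facts in Sec.~2.1 of
Ref.~\cite{amz}, but we know of no earlier proof above degree four. We prove
Eq.~(\ref{quad}) in every degree (Theorem \ref{domain}).

Several tools are borrowed. The separation of low and high modes goes back to
Nelson's stability proof \cite{simon}. Control of a potential through its
gradient is the finite-dimensional method of Refs.~\cite{eg,davies}.
Interactions built from exponentials of the field were used by H\o egh-Krohn
\cite{hk}, and the use of the free light cone follows Refs.~\cite{gj,segal}.

\section{Recapitulation of the $P(\phi)_2$ Hamiltonian}

We put $\hbar=1$ and write $M$ for constants that may change from line to
line. Let $\omega=(m^2-\partial_x^2)^{1/2}$ with $m>0$, and let
$\cC=(2\omega)^{-1}$. The kernel $\cC(x)=K_0(m|x|)/2\pi$ lies in
$L^s(\mathbb{R})$ for all $1\le s<\infty$. Let $\mu$ be the centered Gaussian
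measure with covariance $\cC$. Fock space is $\mathcal{H}=L^2(\mu)$, the
vacuum is $\Omega=1$, and the free Hamiltonian $H_0=d\Gamma(\omega)$ satisfies
\[
\langle\psi,H_0\psi\rangle=\tfrac12\int\|\nabla\psi\|_{L^2(\mathbb{R})}^2\,d\mu ,
\]
where $\nabla$ is the functional derivative.

Wick powers are defined by $e^{zx-cz^2/2}=\sum_k z^k\,\wick{x^k}_c/k!$, so that
\begin{equation}
\wick{(x+y)^k}_{c+c'}=\sum_{j=0}^k\binom kj\,\wick{x^j}_c\,\wick{y^{k-j}}_{c'} .
\label{binom}
\end{equation}
Fix a smooth, even mollifier $\delta^\epsilon\ge0$ of unit integral, supported
in $(-\epsilon,\epsilon)$. Write $\phi_\epsilon=\delta^\epsilon*\phi$ and
$c_\epsilon=(\delta^\epsilon,\cC\delta^\epsilon)$. If $v_\epsilon\to v$ in
$L^2(\mathbb{R})$, then
$\int v_\epsilon\,\wick{\phi_\epsilon^k}_{c_\epsilon}dx$ converges in
$L^2(\mu)$. Its limit is denoted by $\wick{\phi^k}(v)$.

Let $P$ be a real polynomial of even degree $d\ge2$ with leading coefficient
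$p_d>0$. For $0\le h\in L^1\cap L^2$ put
\[
V=V(h)=\int h(x)\,\wick{P(\phi(x))}\,dx .
\]
We use three standard facts \cite{segal,shk,simon}.
\begin{enumerate}
\item[(F1)] A polynomial $Y$ of degree at most $d$ in Gaussian variables
satisfies $\|Y\|_p\le(p-1)^{d/2}\|Y\|_2$ for $p\ge2$.
\item[(F2)] $V$ and $e^{-V}$ belong to $L^p(\mu)$ for all $p<\infty$.
\item[(F3)] If $Y$ is real and $Y,e^{-Y}\in L^p(\mu)$ for all $p<\infty$, then
$H_0+Y$ is essentially self-adjoint and bounded below on $D(H_0)\cap D(Y)$.
\end{enumerate}

Let $H=H(h)$ be the closure of $H_0+V$, and let $V_-=\max(-V,0)$. Write
$H_0+V=\frac12H_0+|V|+\frac12(H_0-4V_-)$ and apply (F3) to $-4V_-$. For a
suitable $b\ge1$ this gives
\begin{equation}
K:=H+b\ \ge\ \tfrac12H_0+|V|+1 . \label{form}
\end{equation}
By (F3) applied to $|V|$, the space $D(H_0)\cap D(V)$ is a form core for
$H_0+|V|$. Hence the form domain of $K$ is $D(H_0^{1/2})\cap D(|V|^{1/2})$,
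and its form is
\[
\mathfrak{k}(\psi)=\int\left(\tfrac12\|\nabla\psi\|^2+(V+b)|\psi|^2\right)d\mu .
\]

\section{The $\fq$-$\fp$ Representation Without Cutoffs}

Reference \cite{buot} uses right eigenvectors of the creation operator. A
bosonic creation operator has none in Fock space, so we work with Weyl
operators instead. Our $\fq$ and $\fp$ are the real field and momentum
coordinates of the coherent amplitude.

\subsection{Characteristic distribution and $Q$-distribution}

Let $I$ be an open interval, possibly $\mathbb{R}$, and let $\cD(I)$ be the
real test functions on $I$. For $F=(f,g)\in\cD(I)^2$, the operators
$W(F)=e^{i\phi(f)+i\pi(g)}$ obey
\begin{equation}
W(F)W(F')=e^{-i\sigma(F,F')/2}\,W(F+F'),\qquad
\sigma(F,F')=(f,g')-(g,f'). \label{weyl}
\end{equation}
A \emph{state on $I$} is a function $w$ on $\cD(I)^2$ that is continuous on
test functions supported in any fixed compact set, has $w(0)=1$, and satisfies
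the uncertainty condition
\begin{equation}
\sum_{j,k}\bar z_jz_k\,e^{i\sigma(F_j,F_k)/2}\,w(F_k-F_j)\ge0 . \label{pos}
\end{equation}
The GNS construction gives $w(F)=\langle\Xi,W(F)\Xi\rangle$ in a strongly
continuous representation of Eq.~(\ref{weyl}), which need not be of Fock
type. The function $w$ is the characteristic function of the Wigner
functional $f_w$ of Ref.~\cite{buot}. For the free vacuum it is
\[
\gamma(F)=\exp\left[-\tfrac12(f,\cC f)-\tfrac14(g,\omega g)\right].
\]

Multiply the kernel in Eq.~(\ref{pos}) by the complex conjugate of the same
kernel for $\gamma$. The phases cancel, so $\gamma w$ is positive definite by
the Schur product theorem. The Minlos theorem on compact subintervals,
followed by Kolmogorov extension, gives a unique probability measure $Q$ on
$\cD'(I)^2$ with
\begin{equation}
\int e_F\,dQ=\gamma(F)\,w(F),\qquad e_F=e^{i\fq(f)+i\fp(g)} . \label{Q}
\end{equation}
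This is the \emph{$Q$-distribution} of $w$. For finitely many modes,
Eq.~(\ref{Q}) defines the Husimi function. Likewise, $w(v,0)$ is the
characteristic function of a probability measure $\nu(d\phi)$. The
$\fq$-marginal of $Q$ is the law of $\phi+\xi$, where $\phi$ has law $\nu$ and
$\xi$ is independent with law $\mu$.

A finite combination $A=\sum_j z_jW(F_j)$ has the same norm in every
representation \cite{slawny}. We extend $w$ linearly to such $A$. For an open
interval $J\subset I$ we measure the distance between two states by
\[
\|w-w'\|_J=\sup\left\{|w(A)-w'(A)|:\ \|A\|\le1,\ F_j\in\cD(J)^2\right\}.
\]

\subsection{Wick powers of the phase space field}

The noise $\xi$ doubles the Wick constant. We therefore put
\[
\fq^k_\epsilon(v)=\int v(x)\,\wick{\fq_\epsilon(x)^k}_{2c_\epsilon}\,dx .
\]
We call a $Q$-distribution \emph{admissible} if the following conditions hold
for every compact $J\subset I$ and $1\le k\le d$.
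\begin{enumerate}
\item[(A1)] There is $M_J$ such that, for all small $\epsilon$, all bounded
Borel $v$ supported in $J$ and all test functions $g$ supported in $J$,
\[
\|\fq^k_\epsilon(v)\|_{L^2(Q)}\le M_J\|v\|_\infty,\qquad
\|\fp(g)\|_{L^2(Q)}\le M_J\|g\|_{H^1}.
\]
\item[(A2)] If the $v_\epsilon$ are uniformly bounded, supported in $J$, and
converge to $v$ almost everywhere, then $\fq^k_\epsilon(v_\epsilon)$ converges
in $L^2(Q)$.
\end{enumerate}
Interlacing two families shows that the limit depends only on $v$. We denote
it by $\wick{\fq^k}(v)$. For $F\in\cD(I)^2$ define
\begin{equation}
\Theta_F=\int\left[\wick{P\left(\fq-i\cC f-\tfrac g2\right)}
-\wick{P\left(\fq-i\cC f+\tfrac g2\right)}\right]dx , \label{theta}
\end{equation}
where the shifts are expanded by Eq.~(\ref{binom}). Each power of $\fq$ then
has a smooth coefficient supported in the support of $g$. Thus
$\Theta_F\in L^2(Q)$, and no volume cutoff is needed.

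\subsection{Commutators in phase space}

Let $Q$ be admissible, and let $J$ be a bounded open interval with
$\bar J\subset I$. Averaging $\wick{(\phi_\epsilon+\xi_\epsilon)^k}_{2c_\epsilon}$
over $\xi$ gives $\wick{\phi_\epsilon^k}_{c_\epsilon}$, and averaging contracts
$L^2$. Hence
\begin{equation}
V_J=\lim_{\epsilon\to0}\int_{J_\epsilon}\wick{P(\phi_\epsilon)}_{c_\epsilon}\,dx
\label{VJ}
\end{equation}
exists in $L^2(\nu)$, for any sets $J_\epsilon\subset J$ with
$\one_{J_\epsilon}\to\one_J$ almost everywhere. The norms of the approximants
are bounded in terms of the constant in (A1).

The map $e^{i\phi(v)}\mapsto W(v,0)\Xi$ extends to an isometry
$Y\mapsto Y\Xi$ on $L^2(\nu)$. For real $Y\in L^2(\nu)$ and a bounded operator
$B$ we set
\begin{equation}
\begin{split}
\langle[Y,B]\rangle&=\langle Y\Xi,B\Xi\rangle-\langle B^*\Xi,Y\Xi\rangle,\\
|\langle[Y,B]\rangle|&\le2\,\|Y\|_{L^2(\nu)}\|B\| .
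\end{split}
\label{comm}
\end{equation}

Fix $F\in\cD(J)^2$. The functionals $Y\mapsto\langle\bar Y\Xi,W(F)\Xi\rangle$
and $Y\mapsto\langle W(F)^*\Xi,Y\Xi\rangle$ are integrals against complex
measures $m_-$ and $m_+$ with densities in $L^2(\nu)$. By Eq.~(\ref{weyl}),
\[
\int e^{i\phi(v)}dm_\mp=e^{\mp i(v,g)/2}\,w(f+v,g).
\]
Since $\gamma(f+v,g)=\gamma(F)\,e^{-(v,\cC f)-(v,\cC v)/2}$, it follows that
\[
\gamma(F)\int e^{i\phi(v)+(v,\cC v)/2}\,dm_\mp
=\int e_F\,e^{i(\fq-i\cC f\mp g/2)(v)+(v,\cC v)}\,dQ .
\]
Take $v=z\,\delta^\epsilon(x-\cdot)$ with $z$ real. The two sides are then
generating functions of Wick powers, with constants $c_\epsilon$ and
$2c_\epsilon$.

We may differentiate up to $d$ times at $z=0$, for almost every $x\in J$.
Indeed, $y^d\le2\,\wick{y^d}_c+M(c)$, so (A1) shows that
$\int_J\fq_\epsilon^d\,dx\in L^2(Q)$ and $\int_J\phi_\epsilon^d\,dx\in L^2(\nu)$.
These functions are therefore integrable for $Q$ and $|m_\mp|$, respectively.
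Differentiating and integrating over $J$, we find
\[
\gamma(F)\int\!\!\int_J\wick{P(\phi_\epsilon)}_{c_\epsilon}\,dx\,dm_\mp
=\int e_F\int_J\wick{P\left(\fq_\epsilon-i(\cC f)_\epsilon\mp
\tfrac{g_\epsilon}2\right)}_{2c_\epsilon}\,dx\,dQ .
\]
Subtract the two identities and let $\epsilon\to0$, using (A2). This proves
the following rule.

\begin{lemma}\label{dict}
If $Q$ is admissible and $F\in\cD(J)^2$, then
\[
\gamma(F)\,\langle[V_J,W(F)]\rangle=\int e_F\,\Theta_F\,dQ .
\]
\end{lemma}

\section{Ballistic Transport Equation}

\subsection{Differential form}

The transport equation is
\begin{equation}
\frac{d}{dt}\int e_F\,dQ_t=\int\cL e_F\,dQ_t,\qquad
\cL e_F=i\,e_F\left[\fp(f)-\fq(\omega^2g)+\Theta_F\right]. \label{transport}
\end{equation}
For example, if $P(x)=p_4x^4$, then
\[
\Theta_F=-p_4\int\left[4g\,\wick{(\fq-i\cC f)^3}+g^3(\fq-i\cC f)\right]dx .
\]
Factors of $f$ and $g$ act as functional derivatives on $e_F$. The terms
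linear in $F$ give the Liouville operator of the Wick ordered field equation.
The others are the quantum corrections, which are kept in full.

A \emph{solution on $I$} is a family of admissible $Q$-distributions $Q_t$ on
$I$, with (A1) holding uniformly on bounded time intervals, that satisfies
Eq.~(\ref{transport}) in time-integrated form for every $F\in\cD(I)^2$. No
boundary condition is imposed. We write $w_t$, $\nu_t$ and
$\langle\cdot\rangle_t$ for the associated objects. The characteristic
functions are continuous in $t$, so integrals against $Q_t$ and $\nu_t$ are
measurable in $t$ by the monotone class theorem.

\subsection{Integral form}

Let $S_\tau$ be the free flow on test functions, given by
$(\dot f,\dot g)=(-\omega^2g,f)$. It preserves $\sigma$ and $\gamma$. As a
Klein--Gordon flow, it enlarges supports by at most $|\tau|$.

Consider test functions with a fixed compact support and bounded $C^2$ norm.
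By (A1), $\int\cL e_F\,dQ_s$ is bounded and Lipschitz in $F$, and
$\int e_F\,dQ_s$ has bounded second derivatives in $F$, uniformly for bounded
$s$. We may therefore apply the chain rule to
$s\mapsto\int e_{S_{t-s}F}\,dQ_s$: divide $[0,t]$ into short steps and vary
the measure and the test function separately on each. The variation of the
test function cancels the free part of $\cL$. Lemma \ref{dict} then gives
\begin{equation}
w_t(F)=w_0(S_tF)+\int_0^t\big\langle i[V_{J_s},W(S_{t-s}F)]\big\rangle_s\,ds .
\label{mild}
\end{equation}
Here the $J_s$ are any open intervals that lie in a fixed compact subset of
$I$ and contain the supports of $S_{t-s}F$. Equation (\ref{mild}) is the
renormalized form of the ballistic equation for $f_w$ in Ref.~\cite{buot},
written in Fourier variables along the free characteristics.

\subsection{Uniqueness and the light cone}

Let $w_s$ and $w_s'$ come from two solutions on $I$, and put
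$\Delta_s=w_s-w'_s$. Fix $t>0$ and a bounded open interval $J$. Let $J^r$ be
the open $r$-neighborhood of $J$. Assume that the closure of $J^t$ lies in
$I$, and set $J_s=J^{t-s}$. We shall compare both solutions with one evolution
whose interaction is bounded and stays inside this cone.

\emph{Bounded interactions.} Let $T_s=\sum_lz_l\,e^{i\phi(v_l)}$ be a real
trigonometric polynomial, piecewise constant in $s$, with $v_l\in\cD(J_s)$. We
claim that
\begin{equation}
\mathcal{E}(T)=\int_0^t\left(\|V_{J_s}-T_s\|_{L^2(\nu_s)}
+\|V_{J_s}-T_s\|_{L^2(\nu_s')}\right)ds \label{err}
\end{equation}
can be made arbitrarily small.

Divide $[0,t]$ into steps of length at most $\epsilon$. On a step ending at
$s'$, replace $V_{J_s}$ by the integral of
$\wick{P(\phi_\epsilon)}_{c_\epsilon}$ over
$\{x:[x-\epsilon,x+\epsilon]\subset J_{s'}\}$. By Eq.~(\ref{VJ}) and dominated
convergence, the resulting error in Eq.~(\ref{err}) tends to zero with
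$\epsilon$. On each step the replacement is a single function of the variables
$\phi(v)$, $v\in\cD(J_{s'})$. It is square integrable for the finite measure
$\int(\nu_s+\nu'_s)\,ds$. Trigonometric polynomials in these variables are
dense among such functions, which proves the claim.

\emph{Backward evolution.} Identify $T_s$ with $\sum_lz_lW(v_l,0)$, and write
$\alpha_\tau W(F)=W(S_\tau F)$. Let $X$ be a finite combination of Weyl
operators localized in $J_s$. For $r\le s$, the operator $\alpha_{s-r}X$ is
localized in $J_r$. Equation (\ref{mild}) gives
\begin{equation}
\Delta_s(X)=\Delta_0(\alpha_sX)+\int_0^s\left\{\Delta_r\big(i[T_r,\alpha_{s-r}X]\big)
+\eta_r(\alpha_{s-r}X)\right\}dr , \label{iter}
\end{equation}
where
\[
\eta_r(B)=\langle i[V_{J_r}-T_r,B]\rangle_r-\langle i[V_{J_r}-T_r,B]\rangle'_r .
\]
The commutator in Eq.~(\ref{iter}) is again a finite Weyl combination
localized in $J_r$. Taking it multiplies the sum of the moduli of the
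coefficients by at most $2L$, where $L=\sup_s\sum_l|z_l|$.

Start with $s=t$ and a finite Weyl combination $A$ localized in $J$, and
iterate Eq.~(\ref{iter}). The remainder after $n$ steps is $O((2Lt)^n/n!)$.
Hence
\begin{equation}
\Delta_t(A)=\Delta_0(B_0)+\int_0^t\eta_s(B_s)\,ds , \label{dual}
\end{equation}
where, with $\tilde T_r=\alpha_{r-s}T_r$,
\[
B_s=\sum_{n\ge0}i^n\int_{s<s_1<\dots<s_n<t}
[\tilde T_{s_1},[\dots[\tilde T_{s_n},\alpha_{t-s}A]\dots]]\,ds_1\cdots ds_n .
\]
These integrals converge strongly in each GNS representation. There the series
equals $\Gamma_s\,\alpha_{t-s}(A)\,\Gamma_s^*$, where $\Gamma_s$ is the ordered
exponential of $i\tilde T_r$ over $[s,t]$. Since $\tilde T_r$ is bounded,
self-adjoint and piecewise strongly continuous, $\Gamma_s$ is unitary.
Therefore $\|B_s\|=\|A\|$, \emph{however large $L$ is}.

By Eq.~(\ref{comm}), the integral in Eq.~(\ref{dual}) is at most
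$2\|A\|\,\mathcal{E}(T)$ in modulus. In the direct sum of the two initial
representations, $B_0$ belongs to the von Neumann algebra generated by the
Weyl operators in $J^t$. Kaplansky's density theorem thus gives
$|\Delta_0(B_0)|\le\|A\|\,\|w_0-w_0'\|_{J^t}$. Now let $\mathcal{E}(T)\to0$.
Negative times follow from the symmetry $(t,\fp)\to(-t,-\fp)$. We have proved
the following.

\begin{theorem}\label{unique}
Let $Q_t$ and $Q'_t$ be solutions of Eq.~(\ref{transport}) on $I$. If $J$ is a
bounded open interval and the closure of $J^{|t|}$ lies in $I$, then
\begin{equation}
\|w_t-w'_t\|_J\le\|w_0-w'_0\|_{J^{|t|}} . \label{contract}
\end{equation}
In particular, the marginal of $Q_t$ on $J$ is determined by the marginal of
$Q_0$ on $J^{|t|}$.
\end{theorem}

\section{The Hamiltonian Operator and Its Domain}

To construct solutions we must show that Wick powers up to degree $d$ remain
square integrable under $e^{-itH}$. We consider functions $U$ of two kinds,
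with $1\le k\le d$:
\begin{enumerate}
\item[(a)] $U=\wick{\phi^k}(v)$, where $|v|\le h$;
\item[(b)] for $h=\one_I$ with $I$ bounded,
$U=\int v\,\wick{(\phi_\epsilon+\xi_\epsilon)^k}_{2c_\epsilon}dx$, where
$|v|\le1$ and the support of $v$ is at distance at least $\epsilon$ from the
complement of $I$.
\end{enumerate}
In case (b), norms are taken in $L^2(\mu\otimes\mu)$, while vectors $\psi$
depend only on $\phi$. Constants in this section depend on $m$, $P$ and $h$,
but not on $v$, $\epsilon$, or the parameters $\kappa$, $\lambda$, $\Lambda$
introduced below.

\subsection{Separation of low and high modes}

For $\kappa\ge4$ write $\phi=u+G$, where $u$ contains the wave numbers of
modulus at most $\kappa$. The Gaussian fields $u$ and $G$ are independent. Put
\[
a=\left(\int h\,u^d\,dx\right)^{1/d},\qquad \ell=(\log\kappa)^{1/2}\ge1 .
\]
The variance of $u(x)$ is at most $M\ell^2$.

Let $E$ be the conditional expectation given $u$. On $\mathcal{H}$ it projects
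onto the states with no high-mode particle. It commutes with $H_0$, and
$H_0\ge\kappa$ on the range of $1-E$. Thus
\begin{equation}
\|(1-E)\psi\|\le\kappa^{-1/2}\|H_0^{1/2}\psi\|,\qquad
\|(1-E)\psi\|\le\kappa^{-1}\|H_0\psi\| . \label{high}
\end{equation}

In case (a), Eq.~(\ref{binom}) gives
\[
U=\sum_{j=0}^k\binom kj\,\wick{G^{k-j}}(y_j),\qquad
y_j=v\,\wick{u^j},\qquad |y_j|\le Mh\,(|u|+\ell)^j ,
\]
where each field is Wick ordered with its own covariance. Let $j<k$. The
spectral density of $G$ is at most that of $\mu$, and the same then holds for
their convolution powers. Young's inequality gives
\begin{align*}
E\left|\wick{G^{k-j}}(y_j)\right|^2
&\le M\iint y_j(x)\,\cC(x-x')^{k-j}\,y_j(x')\,dx\,dx'\\
&\le M\,\|y_j\|_q^2\,\|\cC(\cdot)^{k-j}\|_s ,
\end{align*}
with $1/q=1/2+j/(2d)$ and $1/s=1-j/d$. Here $1\le s\le d$, so the last norm is
finite. By H\"older's inequality,
\[
\|y_j\|_q\le M\,\big\|h^{1/d}(|u|+\ell)\big\|_d^{\,j}\,\|h\|_2^{1-j/d}
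\le M(a+\ell)^j .
\]
By (F1), applied conditionally on $u$, the conditional $L^p$ norm of this term
is at most $M_p(a+\ell)^{j}$.

The term with $j=k$ is at most $M(a+\ell)^k$ if $k<d$. If $k=d$, it differs
from $\int vu^d\,dx$ by at most $M\ell^2(a+\ell)^{d-2}$.

In case (b), replace $u$ by $u_\epsilon$ and $G$ by $(G+\xi)_\epsilon$. The
spectral density of the latter is at most twice that of $\mu$. Jensen's
inequality gives $\int_{\operatorname{supp}v}u_\epsilon^d\,dx\le a^d$. The same
estimates follow, and we obtain the next lemma.

\begin{lemma}\label{cond}
Each $U$ satisfies $|U|\le a^d+Y$ with $Y\ge0$ and
\[
(EY^p)^{1/p}\le M_p\,\ell\,(a+\ell)^{d-1},\qquad 2\le p<\infty .
\]
The function $|V-p_da^d|$ obeys the same bound as $Y$.
\end{lemma}

\subsection{Exclusion of large fields}

For $\lambda\ge4$ and $0<\theta\le1$, we now tie the mode cutoff to the size
of the potential:
\begin{equation}
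\kappa=\lambda^{1+1/d},\qquad Z_\theta=\{a^d\ge\theta\lambda\} . \label{scale}
\end{equation}
This $\kappa$ is large enough that a high-mode particle costs much more energy
than $\lambda$. It is also small enough that localizing to $Z_\theta$ costs
much less than $\lambda$. Constants in this subsection may depend on $\theta$.

\emph{An energy barrier.} Let $X=\{|V|<p_d\theta\lambda/2\}$. By Lemma
\ref{cond} and Chebyshev's inequality, $E\one_X\le1/4$ on $Z_\theta$ once
$\lambda$ is large. Take $\psi$ in the form domain and put
$\zeta=\one_{Z_\theta}\psi$. Since $E$ commutes with $\one_{Z_\theta}$,
\[
\|\one_X\zeta\|\le\|(1-E)\zeta\|+\|\one_XE\zeta\|
\le\|(1-E)\psi\|+\tfrac12\|\zeta\| .
\]
Hence $\frac12\|\zeta\|\le\|(1-E)\psi\|+\|\one_{X^c}\psi\|$. Equations
(\ref{form}) and (\ref{high}) now give
\begin{equation}
\|\one_{Z_\theta}\psi\|\le M\lambda^{-1/2}\,\|K^{1/2}\psi\| . \label{barrier}
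\end{equation}
For the remaining bounded range of $\lambda$, this holds because $K\ge1$.

\emph{Localization.} The gradient of $a^d$ is the low-mode part of
$d\,hu^{d-1}$. Therefore
\[
\|\nabla a^d\|_2\le d\,(\kappa/\pi)^{1/2}\|hu^{d-1}\|_1\le M\kappa^{1/2}a^{d-1}.
\]
Let $\chi$ be a fixed smooth function of $a^d/(\theta\lambda)$, with values in
$[0,1]$, equal to one on $Z_\theta$ and zero outside $Z_{\theta/2}$. Then
\[
\|\nabla\chi\|_2^2\le M\kappa\lambda^{-2/d}=M\lambda^{1-1/d}.
\]
Multiplication by $\chi$ preserves the form domain. For $\psi\in D(K)$, the
product rule gives the usual IMS localization identity
\[
\mathfrak{k}(\chi\psi)=\operatorname{Re}\langle\chi\psi,\chi K\psi\rangle
+\tfrac12\int\|\nabla\chi\|^2|\psi|^2d\mu .
\]
Equation (\ref{barrier}), with $\theta/2$ in place of $\theta$, gives
$\lambda\|\chi\psi\|^2\le M\mathfrak{k}(\chi\psi)$. Combining the two, we find
\begin{equation}
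\|\one_{Z_\theta}\psi\|\le M\lambda^{-1}\|\one_{Z_{\theta/2}}K\psi\|
+M\lambda^{-1/(2d)}\|\one_{Z_{\theta/2}}\psi\| . \label{step}
\end{equation}
If $\psi\in D(K^{3/2})$, Eq.~(\ref{barrier}) bounds the first term by
$M\lambda^{-3/2}\|K^{3/2}\psi\|$. Apply Eq.~(\ref{step}) $3d$ times, starting
from $\theta=1$. The result is
\begin{equation}
\|\one_{Z_1}\psi\|\le M\lambda^{-3/2}\,\|K^{3/2}\psi\| . \label{decay}
\end{equation}

\emph{Summation over scales.} From now on $\lambda$ runs over $4,8,16,\dots$,
and we write $Z(\lambda)$ for $Z_1$. Split $\psi\in D(K)$ spectrally at
$K=\lambda$, and apply Eq.~(\ref{decay}) to the lower part. This yields
\begin{equation}
\begin{split}
\sum_\lambda\lambda^2\|\one_{Z(\lambda)}\psi\|^2
&\le M\sum_\lambda\left(\lambda^2\|\one_{K>\lambda}\psi\|^2
+\lambda^{-1}\|K^{3/2}\one_{K\le\lambda}\psi\|^2\right)\\
&\le M\|K\psi\|^2 .
\end{split}
\label{sum}
\end{equation}
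The last step uses the spectral theorem and the bound
$\sum_{\lambda<x}\lambda^2+\sum_{\lambda\ge x}x^3/\lambda\le4x^2$.

\subsection{The quadratic estimate}

Outside $Z(\lambda)$, the event $|U|>2\lambda$ forces $Y>\lambda$. By Lemma
\ref{cond} with $p=5d$, its conditional probability there is at most
$M(\ell\lambda^{-1/d})^{5d}\le M\lambda^{-4}$. Let $\psi\in D(K)\cap D(H_0)$.
Outside $Z(\lambda)$ we write $\psi=(1-E)\psi+E\psi$ and use Eq.~(\ref{high}).
This gives
\[
\|\one_{|U|>2\lambda}\psi\|\le\|\one_{Z(\lambda)}\psi\|
+\lambda^{-1-1/d}\|H_0\psi\|+M\lambda^{-2}\|\psi\| .
\]
Square, multiply by $\lambda^2$, and sum over $\lambda\ge\Lambda$, where
$\Lambda\ge4$ is a power of two. We obtain
\begin{equation}
\|\one_{|U|>2\Lambda}U\psi\|^2\le M\Big(\sum_{\lambda\ge\Lambda}\lambda^2
\|\one_{Z(\lambda)}\psi\|^2+\Lambda^{-2/d}\|H_0\psi\|^2
+\Lambda^{-2}\|\psi\|^2\Big). \label{tail}
\end{equation}
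With Eq.~(\ref{sum}), this implies
\begin{equation}
\|U\psi\|\le M\Lambda\|K\psi\|+M\Lambda^{-1/d}\|H_0\psi\| . \label{absorb}
\end{equation}

Up to a constant, $V$ is a linear combination of functions of type (a), so it
also obeys Eq.~(\ref{absorb}). For $\psi\in D(H_0)\cap D(V)$ we have
\[
\|H_0\psi\|\le\|K\psi\|+b\|\psi\|+\|V\psi\| .
\]
Choose $\Lambda$ so large that the last term of Eq.~(\ref{absorb}) can be
absorbed on the left. This proves Eq.~(\ref{quad}) on a core of $K$. Since
$H_0$ and $V$ are closed, it holds on $D(K)$. Equations (\ref{tail}) and
(\ref{absorb}) then apply to every $\psi\in D(K)$, and we have the following
result.

\begin{theorem}\label{domain}
Let $P$ have any even degree $d\ge2$ and a positive leading coefficient, and
let $0\le h\in L^1\cap L^2$. Then $D(H)=D(H_0)\cap D(V)$, and
Eq.~(\ref{quad}) holds. Moreover, for $\psi\in D(H)$,
\[
\sup_U\|U\psi\|\le M\|K\psi\|,\qquad
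\lim_{\Lambda\to\infty}\sup_U\|\one_{|U|>\Lambda}U\psi\|=0 ,
\]
where $U$ ranges over the functions (a) and (b).
\end{theorem}

\section{Transport Dynamics of the $Q$-Distribution}

Let $\mathcal{S}$ be the class of states on $\mathbb{R}$ that agree, on each
bounded open interval $I$, with a density matrix $\rho_I$ on $\mathcal{H}$
satisfying
\begin{equation}
\operatorname{Tr}\rho_I\left(H_0^2+V(\one_I)^2\right)<\infty . \label{class}
\end{equation}
No uniformity in $I$ is required. The class contains the free vacuum. It also
contains every coherent state $w(F)=\gamma(F)e^{i\phi_c(f)+i\pi_c(g)}$ with
smooth $\phi_c$ and $\pi_c$, of arbitrary growth. Indeed, cutting the profile
off smoothly outside $I$ gives a vector in $D(H_0)\cap L^4(\mu)$.

\subsection{Local solutions}

Fix $w_0\in\mathcal{S}$ and a bounded $I$, and take $h=\one_I$. Write
$\rho_I=\sum_jr_j|\psi_j\rangle\langle\psi_j|$ and $\psi_j(t)=e^{-itH}\psi_j$.
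The sum $\sum_jr_j\|K\psi_j(t)\|^2$ is finite and independent of $t$. Let
$w_t$ and $Q_t$ be the state and $Q$-distribution of the evolved density
matrix, restricted to $I$.

We first check admissibility. The $\fq$-marginal of $Q_t$ is the law of
$\phi+\xi$ under $\sum_jr_j|\psi_j(t)|^2\,d\mu(\phi)\,d\mu(\xi)$. The first
bound in (A1) therefore follows from Theorem \ref{domain}, case (b), uniformly
in $t$. The second follows from
\[
\int\fp(g)^2dQ_t=\langle\pi(g)^2\rangle_t+\tfrac12(g,\omega g)
\le M(g,\omega g)\,\langle1+H_0\rangle_t .
\]
For (A2), note that $\phi+\xi$ has covariance $2\cC$ under $\mu\otimes\mu$, so
$\fq^k_\epsilon(v_\epsilon)$ converges in $L^2(\mu\otimes\mu)$. It therefore
converges in probability for each measure $|\psi_j(t)|^2\mu\otimes\mu$. The
uniform integrability in Theorem \ref{domain} improves this to convergence in
$L^2$. Dominated convergence handles the sum over $j$.

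Next we check the equation. Let $F\in\cD(J)^2$ with $\bar J\subset I$. For
$\psi=\psi_j(t)$,
\[
\frac d{dt}\langle\psi,W(F)\psi\rangle
=i\langle H\psi,W(F)\psi\rangle-i\langle W(F)^*\psi,H\psi\rangle ,
\]
and the right side is continuous in $t$. By Theorem \ref{domain} we may write
\[
H\psi=H_0\psi+V(\one_J)\psi+V(\one_{I\setminus J})\psi .
\]
After summation over $j$, the three terms contribute as follows.

The first contributes $\partial_\tau w_t(S_\tau F)|_{\tau=0}$, since
$e^{i\tau H_0}W(F)e^{-i\tau H_0}=W(S_\tau F)$. Multiplied by $\gamma(F)$, this
is the free part of Eq.~(\ref{transport}).

For the second, $V(\one_J)=V_J$ almost surely, because $\nu_t$ is absolutely
continuous with respect to $\mu$. The measures $m_\mp$ depend only on $w_t$,
so they may be computed in Fock space. Lemma \ref{dict} then gives the term
$\Theta_F$.

The third contributes nothing. The operator $W(F)$ acts by a multiplication
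and by the translation $\phi\to\phi+g$, and $g$ vanishes outside $J$. Hence
$W(F)$ commutes with $V(\one_{I\setminus J})$.

Thus $Q_t$ is a solution on $I$ for all real $t$.

\subsection{Removal of the volume cutoff}

Carry out this construction for $I=(-n,n)$. If $n'>n$, both solutions solve
Eq.~(\ref{transport}) on $(-n,n)$ with the same initial value. By Theorem
\ref{unique}, they agree at time $t$ on $(-n+|t|,n-|t|)$. They therefore
define a state $w_t$ on $\mathbb{R}$. Admissibility and
Eq.~(\ref{transport}) are local conditions, so they pass to this state.

For a bounded $I$ and large $n$, the state $w_t$ is given on $I$ by a density
matrix with a finite second moment of $H(\one_{(-n,n)})$. Theorem
\ref{domain}, case (a), shows that this density matrix satisfies
Eq.~(\ref{class}). We arrive at the main result.

\begin{theorem}\label{main}
For every $w_0\in\mathcal{S}$, Eq.~(\ref{transport}) has exactly one solution
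$(Q_t)_{t\in\mathbb{R}}$ on the whole line whose initial value is the
$Q$-distribution of $w_0$. Each $\int e_F\,dQ_t$ is continuously
differentiable in $t$. The solutions define a one-parameter group on
$\mathcal{S}$ and depend on their initial values as in Eq.~(\ref{contract}).
\end{theorem}

By construction, this group agrees with the Glimm--Jaffe evolution.

The use of only one power of $H$ in Theorem \ref{domain} matters even for the
free vacuum. Rosen's estimates \cite{rosen71} control $V\psi$ through powers
of the number operator, which requires $\psi\in D(K^{d/2})$. However,
$\Omega\notin D(K^{3/2})$ for $h\ne0$. Otherwise $V\Omega$ would have finite
free energy, whereas its $d$-particle component contributes a positive
multiple of
\[
\int\big|\hat h(k_1+\dots+k_d)\big|^2\,
\frac{\sum_i\omega(k_i)}{\prod_i\omega(k_i)}\,d^dk
\ \ge\ \|\hat h\|_2^2\left(\int\frac{dk}{\omega(k)}\right)^{d-1}=\infty .
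\]

\section{Collision Term in the Third Quantization}

\subsection{Several copies of the field}

Theorems \ref{unique}--\ref{main} hold for an $N$-component field, provided
the top homogeneous part $P_{\rm top}$ of the polynomial satisfies
$P_{\rm top}(x)\ge c|x|^d$ for some $c>0$. Only three changes are needed.
\begin{enumerate}
\item Wick powers carry multi-indices, and Eq.~(\ref{binom}) is applied to
each component.
\item We take $a^d=\int h|u|^d\,dx$. In Lemma \ref{cond}, $p_da^d$ becomes
$\int hP_{\rm top}(u)\,dx$, which is at least $ca^d$. The set $X$ is defined
with $c$ in place of $p_d$.
\item Fact (F2) follows from Nelson's argument \cite[Lemma V.5]{simon}. That
argument needs (F1) and two bounds on $V_\kappa=\int h\,\wick{P(u)}\,dx$,
namely $V_\kappa\ge-M\ell^d$ and $\|V-V_\kappa\|_2\le M\kappa^{-\delta}$ for
some $\delta>0$. The first follows from the positivity of $P_{\rm top}$. The
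second holds monomial by monomial, as in the scalar case.
\end{enumerate}

\subsection{One-body and two-body operators}

The third quantized Hilbert space is the symmetric or antisymmetric Fock space
over $\mathcal{H}$. Its $N$th sector describes $N$ copies of the field. As in
Ref.~\cite{buot}, we take a Hamiltonian with a one-body and a two-body part.
On the $N$th sector it is
\[
\check H=\sum_{i=1}^NH_i(h)+\sum_{i<j}\int h\,\wick{R(\phi_i,\phi_j)}\,dx .
\]
Here $R$ is a real symmetric polynomial of degree at most $d$ whose part of
degree $d$ is nonnegative. This is the $N$-component model with polynomial
$\sum_iP(x_i)+\sum_{i<j}R(x_i,x_j)$, and the positivity condition holds. For
example, $P=p_4x^4$ and $R=2p_4x^2y^2$ give the $O(N)$ model.

Take a permutation-invariant initial state in the $N$-component class
$\mathcal{S}$. By uniqueness, the solution remains permutation invariant. Let
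$Q^{(1)}_t$ and $Q^{(2)}_t$ be its one-copy and two-copy marginals.

In Fourier variables, the Klimontovich operator of Ref.~\cite{buot}
corresponds to $\check f(F)=\sum_iW_i(F)$. Its average satisfies
$\gamma(F)\langle\check f(F)\rangle_t=N\int e_F\,dQ_t^{(1)}$. Using the test
function $(F,0,\dots,0)$ in the $N$-component equation, we obtain
\begin{equation}
\begin{split}
\frac d{dt}\int e_F\,dQ^{(1)}_t={}&\int\cL e_F\,dQ^{(1)}_t\\
&+i(N-1)\int e_F(\fp_1,\fq_1)\,\Theta_F^R(\fq_1,\fq_2)\,dQ^{(2)}_t ,
\end{split}
\label{collision}
\end{equation}
where
\[
\Theta^R_F=\int\left[\wick{R\left(\fq_1-i\cC f-\tfrac g2,\fq_2\right)}
-\wick{R\left(\fq_1-i\cC f+\tfrac g2,\fq_2\right)}\right]dx .
\]
The last term in Eq.~(\ref{collision}) is the exact collision term, with both
cutoffs removed. Test functions involving more copies give the higher
equations of a hierarchy. Its $N$th equation is the full transport equation,
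so the hierarchy has exactly one admissible solution. The following Table
relates the formal objects to those constructed here.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Formal scheme of Ref.~\cite{buot} & Without cutoffs \\ \hline
Functional phase space & $\cD'(\mathbb{R})^2$ \\ \hline
Wigner functional $f_w$ & Characteristic function $w$ \\ \hline
$Q$-distribution & Probability measure, Eq.~(\ref{Q}) \\ \hline
Ballistic equation & Eqs.~(\ref{transport}) and (\ref{mild}) \\ \hline
Third quantized Hamiltonian & Domain given by Theorem \ref{domain} \\ \hline
Effect of the two-body term & Eq.~(\ref{collision}) \\ \hline
\end{tabular}
\end{center}

\section{Concluding Remarks}

For $P(\phi)_2$, the functional transport equation determines the quantum
dynamics. Its only renormalization is Wick ordering with twice the vacuum
covariance. The construction also identifies the domain of the spatially cut
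off Hamiltonian in every degree.

Our uniqueness theorem applies to measures that satisfy the uncertainty
condition (\ref{pos}) and the moment conditions (A1) and (A2) at each time. We
have not shown that these assumptions can be weakened. Equation
(\ref{collision}) is exact but involves $Q^{(2)}_t$, and we have not derived
the self-energy form stated in Ref.~\cite{buot}. Fields of nonzero spin and
higher space dimensions remain outside our results. In higher dimensions the
interaction at a sharp time is no longer square integrable in the free vacuum,
so a different class of solutions would be required.

\end{document}
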